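\documentclass[reqno,11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,mathtools,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\su}{\mathsf{u}}
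\newcommand{\one}{\mathbf{1}}
\newcommand{\Mbar}{\overline{\mathrm{M}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{[\mathrm{pt}]}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The range of the log-local principle for the toric boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a $\QQ$-factorial projective toric variety of dimension $n$ with toric boundary $D$. When the components of $D$ are nef, we prove the log-local principle for $(X,D)$ as an equality of virtual classes. When they are not, we take as local geometry the Lawrence toric stack that completes the usual total space. The virtual classes then differ in every positive degree. We prove that the principle nevertheless holds for descendent point insertions at $m$ points whenever $\min(m,n)\leq 2$, and we give counterexamples for all $m,n\geq3$.
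\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety and $D=D_1+\dots+D_l$ a simple normal crossings divisor. Fix a curve class $\sd$ with $d_j\coloneqq\sd\cdot D_j>0$ for all $j$. Two genus $0$ curve counts are attached to these data:
\begin{itemize}
\item the \emph{log} invariants, which count curves meeting each $D_j$ at a single point, with tangency $d_j$;
\item the \emph{local} invariants, which count curves in $\Tot\big(\bigoplus_j\cO_X(-D_j)\big)$.
\end{itemize}
Van Garrel, Graber and Ruddat proposed the following \emph{log-local principle}, and proved it for $l=1$.

\begin{conj}[\cite{vGGR}]\label{conj}
If every $D_j$ is nef, then the log virtual class is the local virtual class multiplied by
\[
\fc_\sd\coloneqq\prod_{j=1}^l(-1)^{d_j-1}d_j .
\]
\end{conj}

In this generality the conjecture is false: Nabijou and Ranganathan \cite{NR} disproved it for two lines in $\PP^2$. For the full toric boundary, Bousseau, Brini and van Garrel obtained a numerical version.

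\begin{thm}[\cite{BBvG1}]\label{thm:BBvG}
Let $X$ be a $\QQ$-factorial projective toric variety whose toric divisors $D_j$ are all nef. Then the log-local principle holds for descendent point insertions.
\end{thm}

This leaves two questions. The first is whether the virtual classes themselves agree. The second is what survives without nefness, a hypothesis which confines $X$ to finite quotients of products of projective spaces. Among smooth surfaces it allows only $\PP^2$ and $\PP^1\times\PP^1$.

For the second question one needs a local theory. Without nefness, stable maps to the total space need not form a proper moduli space, and the equivariant invariants need not have a non-equivariant limit (Remark \ref{rmk:twisted}). However, if $X=\CC^l/\!\!/K$ is the Cox presentation, the total space is open and dense in the Lawrence toric stack
\[
Y=\big[(\CC^l\oplus(\CC^l)^\vee)/\!\!/K\big],
\]
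and it is all of $Y$ in the nef case. Stable maps to $Y$ of class $\sd$ always form a proper moduli space, so we take $Y$ as the local geometry. The following theorem answers both questions; the precise statements are in Section \ref{sec:results}.

\begin{thm}\label{thm:intro}
Let $X$ be a $\QQ$-factorial projective toric variety of dimension $n$, let $D$ be its toric boundary, and let $\sd$ be a class for which all $d_j$ are positive integers.
\begin{enumerate}
\item The log-local principle holds at the level of virtual classes, and so for all insertions, if and only if every $D_j$ is nef.
\item With no assumption on the $D_j$, it holds for descendent point insertions at $m$ points whenever $m\leq2$ or $n\leq2$.
\item The range in \textup{(2)} is optimal: for all $m,n\geq3$ there are $X$ and $\sd$ for which the principle fails with $m$ point insertions.
\end{enumerate}
\end{thm}

For dimension reasons, $m\geq3$ forces the Picard number of $X$ to be at least $n$. So (2) covers all descendent point insertions on every toric surface and on every $X$ of Picard number less than $n$. For $m\leq2$ we compute both sides in closed form. We also show that the equivariant local invariants are then generating functions for the log invariants with arbitrary tangency orders. We do not determine the discrepancy for an individual $X$ when $m,n\geq3$.

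\subsection*{Relation to earlier work}

Equality of virtual classes is stated in \cite{BBvG1} for $(\PP^1)^n$. Numerical forms of Conjecture \ref{conj} are known for log Calabi--Yau surfaces with nef boundary components \cite{BBvG2,BBvG3}, and for products of smooth pairs with primary factorwise insertions \cite{NR}. The analogous statement is known for root stacks along nef divisors \cite{TY,BNTY}, and for quasimaps relative to a smooth very ample divisor \cite{CMS}. We know of no earlier log-local statement for a toric boundary that dispenses with positivity.

Lawrence toric varieties come from \cite{HS}. Their Gromov--Witten theory is tied to that of hypertoric varieties \cite{MS,JT}. The basis of Lemma \ref{lem:dual} is an orbifold version of the stable envelopes of \cite{MO,She}, and we prove its duality by the properness argument of \cite{MO}. The cosection of Section \ref{sec:cosection} is modelled on those of \cite{KL,CL}. The counterexamples use log invariants with fixed domain, which were studied in \cite{CIL,LS}. They come from an excess intersection, as do the discrepancies found in \cite{NR,LS}.

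\section{Setup}

\subsection{Notation}

Let $N$ be a lattice of rank $n\geq1$ with dual $M$, and let $T=N\otimes\CC^\star$. Let $X$ be the projective toric variety of a complete simplicial fan in $N_\RR$ with primitive ray generators $v_1,\dots,v_l$. Its Picard number is $r=l-n$.

We call $I\subset[l]=\{1,\dots,l\}$ \emph{independent}, a \emph{basis} or a \emph{cone} if the vectors $(v_j)_{j\in I}$ are independent, form a basis of $N_\RR$, or generate a cone of the fan. A \emph{circuit} is a minimal dependent set. For a basis $I$ we put $|v_I|=|\det(v_j)_{j\in I}|$. The indicator vector of $I$ is $1_I$. Using $\gamma_j=\gamma\cdot D_j$, we identify $H_2(X,\QQ)$ with
\[
\Lambda=\Big\{\gamma\in\QQ^l:\sum_j\gamma_jv_j=0\Big\}.
\]
A class $\sd\in\Lambda$ is \emph{positive} if all $d_j$ are positive integers.

Fix an ample class $\theta=\sum_j\theta_jD_j$ and put $h_j(\mu)=\langle\mu,v_j\rangle+\theta_j$ for $\mu\in M_\RR$. The polytope of $X$ is $P=\{h_j\geq0\text{ for all }j\}$, and
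\begin{equation}\label{eq:area}
\theta\cdot\gamma=\sum_j\gamma_jh_j(\mu)\qquad\text{for all }\gamma\in\Lambda,\ \mu\in M_\RR .
\end{equation}
We take $\theta$ generic, in the sense that the $h_j$ with $j\in I$ have a common zero only if $I$ is independent. All our results hold for every such $\theta$.

\subsection{Log Gromov--Witten invariants}\label{sec:log}

A \emph{profile} is a list $\su=(u_1,\dots,u_k)$ of positive integer multiples of the $v_j$ with sum zero. It prescribes contact orders at markings $t_1,\dots,t_k$. Let $\Mbar^{\log}_{0,m}(X,D,\su)$ be the space of genus $0$ stable log maps \cite{GS,Chen,AC} with these markings and with $m$ interior markings $p_1,\dots,p_m$. We set
\[
R_\su(a_1,\dots,a_m)=\int_{[\Mbar^{\log}_{0,m}(X,D,\su)]^\vir}\prod_{i=1}^m\ev_{p_i}^*\pt\,\psi_i^{a_i}.
\]
For positive $\sd$, the maximal tangency profile is $(d_1v_1,\dots,d_lv_l)$, and we write $\sd$ in place of $\su$. The virtual dimension is then
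\[
\delta=n+m+l-3 .
\]

The log tangent bundle of $X$ is trivial, so the moduli space is log smooth. Its virtual class is the class of the closure of its \emph{interior}, the locus of maps from a smooth curve that meet $T$; see \cite{Ran}. These are the maps
\begin{equation}\label{eq:interior}
f(s)=g\prod_j(s-t_j)^{u_j},\qquad g\in T .
\end{equation}
The classes $\psi_i$ are pulled back from $\Mbar_{0,m+k}$ \cite{MR}, where they are base point free \cite{Kap}. Hence $R_\su(a_1,\dots,a_m)$ is the number of maps \eqref{eq:interior} that send the $p_i$ to general points of $T$ and whose domain lies on $a_i$ general members of $|\psi_i|$ for each $i$.

\subsection{Local Gromov--Witten invariants}\label{sec:loc}

Let $K$ be the kernel of the map $(\CC^\star)^l\to T$ given by the $v_j$. The smooth stack $\cX=[\CC^l/\!\!/_\theta K]$ has coarse space $X$. Let $K$ act on $\CC^{2l}$, with coordinates $(x,y)$, so that $x_j$ has weight $D_j$ and $y_j$ has weight $-D_j$.

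\begin{defn}
The \emph{local geometry} of $(X,D)$ is $Y=[\CC^{2l}/\!\!/_\theta K]$.
\end{defn}

A point $(x,y)$ is semistable if and only if there is $\mu\in M_\RR$ with
\begin{equation}\label{eq:ss}
h_j(\mu)\leq0\ \text{ whenever }x_j=0,\qquad h_j(\mu)\geq0\ \text{ whenever }y_j=0 .
\end{equation}
In particular $\{j:x_j=y_j=0\}$ is independent at every point of $Y$. So $Y$ is a smooth toric Deligne--Mumford stack of dimension $n+l$. Its coarse space $|Y|$ is projective over $\Spec\CC[x,y]^K$, with ample class $\theta$. The locus $\{y=0\}$ is $\cX$. We also write $D_j$ for the class of $\{x_j=0\}$ in $Y$, and we identify $H_2(Y,\QQ)$ with $\Lambda$.

\begin{lem}\label{lem:Y}
\begin{enumerate}
\item The stack $\Tot\big(\bigoplus_j\cO_\cX(-D_j)\big)$ is open in $Y$. It equals $Y$ if all $D_j$ are nef.
\item Its fibre $F_g\cong\CC^l$ over a point $g\in T$ is closed in $Y$.
\item If $\sd$ is positive, the spaces of twisted stable maps to $Y$ of class $\sd$ are proper.
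\end{enumerate}
\end{lem}

\begin{proof}
The total space is the locus where $x$ alone is semistable. If $(x,y)$ is semistable, then some class $\theta+\sum_jc_jD_j$ with $c_j\geq0$ is a non-negative combination of those $D_j$ with $x_j\neq0$. In the nef case this class is ample, so $x$ is semistable. This proves (1). For (2), note that $F_g$ is a section of the separated morphism $(x_jy_j)_j\colon Y\to\CC^l$.

An invariant monomial in $x,y$ is constant on a stable map. If it involves $x_j$ or $y_j$ and the constant is non-zero, then $d_j=0$. So maps of positive class land in the fibre of $Y\to\Spec\CC[x,y]^K$ over the origin, which is proper.
\end{proof}

Let $G=(\CC^\star)^l$ scale the $y_j$, with equivariant parameters $\lambda_j$, so that $\{y_j=0\}$ has class $\lambda_j-D_j$. Write $\lambda_I=\prod_{j\in I}\lambda_j$. We put $\pt\coloneqq[F_g]\in H^{2n}_G(Y)$. It restricts to the point class of $X$, and $D_j\cdot\pt=0$. Let $\Mbar_{0,m}(Y,\sd)$ be the space of twisted stable maps \cite{AGV} with untwisted markings. For $\sd\neq0$ we define, by localisation,
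\[
L_\sd(a_1,\dots,a_m)=\int_{[\Mbar_{0,m}(Y,\sd)]^\vir}\prod_{i=1}^m\ev_{p_i}^*\pt\,\psi_i^{a_i}\ \in\ \QQ(\lambda_1,\dots,\lambda_l).
\]
For positive $\sd$ this is a polynomial. If moreover $\sum_i(n+a_i)=\delta$, it is the non-equivariant invariant, and in the nef case it is the invariant of \cite{BBvG1}. Under these two conditions, the \emph{log-local principle for descendent point insertions} is the equality
\begin{equation}\label{eq:principle}
R_\sd(a_1,\dots,a_m)=\fc_\sd\,L_\sd(a_1,\dots,a_m).
\end{equation}

\begin{rmk}\label{rmk:twisted}
The total space itself does not serve. Let $X$ be the blow-up of $\PP^2$ at a point, with negative section $E$ and positive section $H$, and let $\sd=2H-E$. The invariant $\langle\pt\psi^2\rangle_\sd$ of the total space is a constant plus
\[
\frac{\lambda_H}{\lambda_E}\int_{\Mbar_{0,1}(X,\sd)}\ev^*\pt\,\psi^2\,c_1\big(-R\pi_*f^*\cO(-E)\big).
\]
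The moduli space is unobstructed. The last factor is a positive multiple of the divisor where $H^0(f^*\cO(-E))\neq0$, which parametrises $E$ with a degree $2$ map to a fibre attached at one point. The integral over this divisor is $\langle\pt\psi^2,\pt\rangle^{\PP^1}_2=1/2$. So the invariant has a pole at $\lambda_E=0$.
\end{rmk}

\section{Main results}\label{sec:results}

We begin with virtual classes, which we push forward to spaces of stable maps to $|Y|$. Statement (c) below is Conjecture \ref{conj}, and (b) is its strong form, proposed in \cite{TY}.

\begin{thm}\label{thm:cycle}
For any positive class $\sd$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every $D_j$ is nef.
\item[(b)] For all $m\geq0$, in $A_\delta(\Mbar_{0,m+l}(|Y|,\sd))_\QQ$ we have
\[
[\Mbar^{\log}_{0,m}(X,D,\sd)]^\vir=\prod_{j=1}^l(-1)^{d_j-1}\ev_{t_j}^*D_j\cap[\Mbar_{0,m+l}(Y,\sd)]^\vir .
\]
\item[(c)] For all $m\geq0$, in $A_\delta(\Mbar_{0,m}(|Y|,\sd))_\QQ$ we have
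\[
[\Mbar^{\log}_{0,m}(X,D,\sd)]^\vir=\fc_\sd\,[\Mbar_{0,m}(Y,\sd)]^\vir .
\]
\end{enumerate}
\end{thm}

The remaining results make no assumption on the $D_j$. We use the generating functions
\[
\mathsf R_\su(z_1,\dots,z_m)=\sum_{a_1,\dots,a_m\geq0}R_\su(a_1,\dots,a_m)\prod_iz_i^{-a_i-1},
\]
and likewise $\mathsf L_\sd$. For disjoint sets $S,I\subset[k]$, put
\[
u(S)=\sum_{j\in S}u_j,\qquad\Pi(S,I)=u(S)+\sum_{j\in I}(0,1)\,u_j .
\]

\begin{thm}\label{thm:log}
Let $\su$ be a profile of length $k$, let $\eta\in N_\RR$ be general, and let $\varepsilon>0$ be small. Then $\mathsf R_\su(z)=z^{1-k}$ and
\[
\mathsf R_\su(z_1,z_2)=\frac1{z_1+z_2}\sum_{\substack{[k]=S\sqcup I\sqcup S'\\|I|=n,\ \varepsilon\eta\in\Pi(S,I)}}\frac{|\det(u_j)_{j\in I}|}{z_1^{|S|}z_2^{|S'|}} .
\]
\end{thm}

Fix a general $\xi\in N_\RR$. For a basis $I$, write $\xi=\sum_{j\in I}\xi^I_jv_j$. Let $\Bx(I)$ be the set of $b\in\QQ^l$ supported on $I$ such that
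\[
\sum_jb_jv_j\in N,\qquad b_j\in(0,1]\ \text{ if }\xi_j^I>0,\qquad b_j\in[0,1)\ \text{ if }\xi^I_j<0 .
\]
This set has $|v_I|$ elements.

\begin{thm}\label{thm:loc}
Let $\sd\in\Lambda$ be non-zero. The series $\mathsf L_\sd(z)$ and $\mathsf L_\sd(z_1,z_2)$ vanish unless $\sd\in\NN^l$. In that case
\begin{align*}
\lambda_{[l]}\,\mathsf L_\sd(z)&=z\prod_{j=1}^l\binom{\lambda_j/z}{d_j},\\
\lambda_{[l]}\,\mathsf L_\sd(z_1,z_2)&=\frac1{z_1+z_2}\sum_{I,b,e,e'}|v_I|\,\lambda_I\prod_{j=1}^l\binom{\lambda_j/z_1-(1_I)_j}{e_j}\binom{\lambda_j/z_2-(1_I)_j}{e'_j}.
\end{align*}
The sum runs over bases $I$, elements $b\in\Bx(I)$, and $e,e'\in\NN^l$ with $e+e'+1_I=\sd$ and $e+b\in\Lambda$.
\end{thm}

Comparing the two formulas gives a correspondence that involves all tangency orders.

\begin{thm}\label{thm:two}
Let $m\in\{1,2\}$ and let $\sd\in\Lambda\cap\NN^l$ be non-zero. Then
\begin{equation}\label{eq:equivariant}
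\lambda_{[l]}\,L_\sd(a_1,\dots,a_m)=\sum_{c}\Bigg(\prod_{j=1}^l\frac1{k_j!}\prod_{s=1}^{k_j}\frac{(-1)^{c_{js}-1}\lambda_j}{c_{js}}\Bigg)R_{(c_{js}v_j)}(a_1,\dots,a_m),
\end{equation}
where $c$ runs over the ways of writing each $d_j$ as an ordered sum $c_{j1}+\dots+c_{jk_j}$ of positive integers. In particular, \eqref{eq:principle} holds for $m\leq2$.
\end{thm}

\begin{thm}\label{thm:surface}
If $n\leq2$, then \eqref{eq:principle} holds for all $m$.
\end{thm}

\begin{thm}\label{thm:counter}
For all $m,n\geq3$ there are a $\QQ$-factorial projective toric variety of dimension $n$ and a positive class $\sd$ for which \eqref{eq:principle} fails with $a_1=\dots=a_m=0$.
\end{thm}

Section \ref{sec:methods} sets up the tools. We prove Theorem \ref{thm:log} in Section \ref{sec:prooflog}, Theorems \ref{thm:loc} and \ref{thm:two} in Section \ref{sec:proofloc}, Theorems \ref{thm:cycle} and \ref{thm:surface} in Section \ref{sec:proofcycle}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}.

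\section{Computational methods}\label{sec:methods}

\subsection{The log side: tropical degrees}

We use two results from \cite{ST}. First, the tropicalisation of a general complete intersection in a torus is the stable intersection of the corresponding tropical hypersurfaces. The second computes the degree of a monomial map.

\begin{thm}[\cite{ST}]\label{thm:ST}
Let $\chi\colon T_1\to T_2$ be a homomorphism of tori with cocharacter lattices $N_1,N_2$. Let $V\subset T_1$ be a subvariety of pure dimension $\dim T_2$, and let $\eta\in(N_2)_\RR$ be general. The number of points in a general fibre of $\chi|_V$ is
\[
\sum_{\sigma:\ \eta\in\chi(\sigma)}m_\sigma\,[N_2:\chi(N_1\cap\RR\sigma)],
\]
where $\sigma$ runs over the maximal cones of the tropicalisation of $V$ and $m_\sigma$ is the weight of $\sigma$.
\end{thm}

\subsection{The local side: mirror symmetry}

The components of the inertia stack of $Y$ are indexed by the vectors $\beta\in[0,1)^l$ with independent support and $\sum_j\beta_jv_j\in N$. The component indexed by $\beta$ is $\{x_j=y_j=0\text{ for }j\in\supp\beta\}$. We denote its unit class by $\one_\beta$, and put $\one_\beta=0$ for other $\beta$. We write $\langle\,\cdot\,\rangle$ for the fractional part of a vector.

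Let $\phi_\alpha,\phi^\alpha$ be dual bases of localised $G$-equivariant Chen--Ruan cohomology for the Poincar\'e pairing $(\,,)$. Put
\[
\bS(z)\phi=\phi+\sum_{\gamma\neq0}\sum_\alpha Q^\gamma\Big\langle\phi,\frac{\phi_\alpha}{z-\psi}\Big\rangle_{0,2,\gamma}\phi^\alpha .
\]
Let $\star$ be the small quantum product, and define $\partial_j$ by $\partial_jQ^\gamma=\gamma_jQ^\gamma$. We use the following standard identities \cite{Giv,Tse}:
\begin{gather}
(D_j+z\partial_j)\circ\bS(z)=\bS(z)\circ(D_j\star{}+z\partial_j),\qquad(\bS(z)\phi,\bS(-z)\phi')=(\phi,\phi'),\label{eq:S}\\
(\phi,\phi')+(z_1+z_2)\sum_{\gamma\neq0}Q^\gamma\Big\langle\frac\phi{z_1-\psi},\frac{\phi'}{z_2-\psi}\Big\rangle_{0,2,\gamma}=\sum_\alpha(\phi,\bS(z_1)\phi_\alpha)(\phi',\bS(z_2)\phi^\alpha).\label{eq:V}
\end{gather}

Let $I$ be independent, and let $b\in[0,1]^l$ be supported on $I$ with $\sum_jb_jv_j\in N$. Put $\bar b=1_I-b$ and
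\begin{gather*}
\Gamma(D,e)=\frac{\prod_{s\leq0,\ s\in e+\ZZ}(D+sz)}{\prod_{s\leq e,\ s\in e+\ZZ}(D+sz)},\\
\cI_{I,b}(z)=\sum_{\gamma}Q^\gamma\prod_{j=1}^l\Gamma(D_j,\gamma_j-b_j)\,\Gamma(\lambda_j-D_j,-\gamma_j-\bar b_j)\ \one_{\langle b-\gamma\rangle}.
\end{gather*}
Here $\gamma\in\Lambda$ runs over the Mori cone of $Y$, and all terms are expanded at $z=\infty$. We write $\cI$ for $\cI_{\emptyset,0}$.

The fan of $Y$ lies in $(N\oplus\ZZ^l)_\RR$ and has rays $(v_j,1_{\{j\}})$ and $(0,1_{\{j\}})$. Its $I$-function, extended by the lattice point $(\sum_jb_jv_j,1_I)$ with formal variable $\epsilon$, begins with $z\cI+\epsilon\cI_{I,b}$. The mirror theorem for semi-projective toric stacks therefore reads as follows.

\begin{thm}[{\cite[Theorem 31]{CCIT}}]\label{thm:CCIT}
Modulo $\epsilon^2$, the series $-z\cI(-z)+\epsilon\,\cI_{I,b}(-z)$ lies on the equivariant Givental cone of $Y$.
\end{thm}

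The theorem is stated in \cite{CCIT} for the dense torus of $Y$. It specialises to the subtorus $G$, whose fixed locus is proper.

\subsection{Comparing the two sides: flat sections}\label{sec:cosection}

Let $\sd$ be positive and put $\cM=\Mbar_{0,m+l}(Y,\sd)$, with markings $p_1,\dots,p_m,t_1,\dots,t_l$. Let $\fB$ be the stack of genus $0$ twisted curves with these markings and a $K$-torsor. It is smooth of dimension $m+l-3-r$, and the singular curves form a divisor in it. The universal curve $\pi$ carries line bundles $\cL_j$ of weight $D_j$. A point of $\cM$ is a point of $\fB$ together with sections $x_j$ of $\cL_j$ and $y_j$ of $\cL_j^{-1}$, subject to open conditions. The virtual class is given by the relative obstruction theory $R\pi_*\bigoplus_j(\cL_j\oplus\cL_j^{-1})$; see \cite{CCK}.

Relative connections $\cL_j\to\cL_j\otimes\omega_\pi(t_j)$ exist locally and form a torsor under $\omega_\pi(t_j)$. In genus $0$ we have $R\pi_*\omega_\pi(t_j)=0$. Hence there is a unique global connection
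\[
\nabla_j\colon\cL_j\longrightarrow\cL_j\otimes\omega_\pi(t_j).
\]
We use the same symbol for the dual connection. Define the closed locus
\[
Z=\{\,y_j(t_j)=0,\ \nabla_jx_j=0,\ \nabla_jy_j=0\ \text{ for all }j\,\}\subset\cM .
\]
Let $Z^\circ\subset Z$ be the open locus where the curve is smooth and no $x_j$ vanishes identically. On a smooth curve with $t_j=\infty$, we have $y_j=0$, and $\nabla_j$ is differentiation of polynomials of degree at most $d_j$. A non-zero flat section thus has divisor $d_jt_j$. So $Z^\circ$ is the interior of the log moduli space, and $[\overline{Z^\circ}]$ has the same image in $\Mbar_{0,m+l}(|Y|,\sd)$ as the log virtual class.

\begin{prop}\label{prop:cosection}
There is a class $\zeta\in A_\delta(Z\setminus Z^\circ)_\QQ$ such that
\[
\prod_{j=1}^l(-1)^{d_j-1}\ev_{t_j}^*D_j\cap[\cM]^\vir=[\overline{Z^\circ}]+\zeta .
\]
\end{prop}

\begin{proof}
Let $\cM'\subset\cM$ be the locus where $y_j(t_j)=0$ for all $j$, with the obstruction theory $R\pi_*\bigoplus_j(\cL_j\oplus\cL_j^{-1}(-t_j))$ over $\fB$. Its virtual class pushes forward to $\prod_j(-\ev^*_{t_j}D_j)\cap[\cM]^\vir$. Define a cosection of the relative obstruction sheaf by
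\[
\sigma(\dot x,\dot y)=\sum_j\big(y_j\nabla_j\dot x_j+\dot y_j\nabla_jx_j\big)\in H^1(C,\omega_C)=\CC,
\]
for $\dot x_j\in H^1(\cL_j)$ and $\dot y_j\in H^1(\cL_j^{-1}(-t_j))$.

We claim that $\sigma$ descends to the absolute obstruction sheaf. Over a smooth affine chart of $\fB$, represent $R\pi_*\bigoplus\cL_j$ and $R\pi_*\bigoplus\cL_j^{-1}(-t_j)$ by complexes of free modules $E^0\to E^1$ and $F^0\to F^1$. The pairing $\sum_jy_j\nabla_jx_j$ is bilinear over the base. It therefore gives a morphism $E^\bullet\otimes F^\bullet\to R\pi_*\omega_\pi=\cO[-1]$, which is represented by a chain map $\varphi$. Locally, $\cM'$ is the zero locus of the section $\mathbf s=(\partial x,\partial y)$ of $E^1\oplus F^1$ on the smooth total space of $E^0\oplus F^0$. There $\sigma$ extends to $\varphi(\dot x\otimes y+x\otimes\dot y)$. Since $\varphi$ is a chain map, $\sigma\circ\mathbf s=0$. Differentiating along the zero locus gives $\sigma\circ d\mathbf s=0$, which is the claim.

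Since $H^1(C,\cO_C)=0$, the Leibniz rule gives $y_j\nabla_j\dot x_j=-\dot x_j\nabla_jy_j$ in $H^1(C,\omega_C)$. By Serre duality, $\sigma$ vanishes exactly on $Z$. By \cite[Theorem 1.1]{KL}, a cosection localises the virtual class to its vanishing locus. So $[\cM']^\vir$ is the push-forward of a localised class in $A_\delta(Z)_\QQ$.

Near $Z^\circ$ the stack $\cM'$ is smooth, with obstruction bundle $\bigoplus_jR^1\pi_*\cL_j^{-1}(-t_j)$ of rank $\sum_jd_j$. The cosection is the section $(\nabla_jx_j)_j$ of the dual bundle. It vanishes transversely, because differentiation maps polynomials of degree at most $d_j$ onto those of degree less than $d_j$. Hence the localised class restricts to $(-1)^{\sum_jd_j}[Z^\circ]$; see \cite[Section 2]{KL}. The proposition follows from the excision sequence.
\end{proof}

To describe the points of $Z$ we use residues. Let $q$ be a special point on a component $C'$ of the domain. Define $\rho_q\in\QQ^l$ by $\rho_{q,j}=-\operatorname{Res}_q\nabla_j$, with residues and orders of vanishing measured on the coarse curve.

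\begin{lem}\label{lem:res}
Let $f\in Z$.
\begin{enumerate}
\item The vectors $\rho_q$ on the two branches of a node are opposite. Their sum over the special points of $C'$ is the class of $C'$. We have $\rho_{p_i}=0$ and $\rho_{t_j}=d_j1_{\{j\}}$.
\item If $x_j\not\equiv0$ on $C'$, its divisor there is $\sum_q\rho_{q,j}\,q$.
\item If $q$ is a node, then $\supp\rho_q$ is independent.
\end{enumerate}
\end{lem}

\begin{proof}
A section of $\omega_C$ has opposite residues on the branches of a node. The residues of a connection on $C'$ add up to minus the degree. Since $\nabla_j$ is regular at all markings other than $t_j$, summing over the components gives (1). Part (2) holds because $x_j$ is flat, and the same statement holds for $y_j$ with the opposite sign. So $\rho_{q,j}\neq0$ forces $x_j(q)=y_j(q)=0$, and (3) follows from \eqref{eq:ss}.
\end{proof}

\section{The log side: proof of Theorem \ref{thm:log}}\label{sec:prooflog}

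For $m=1$, the point condition fixes $g$ in \eqref{eq:interior}. The only non-zero invariant is $\int_{\Mbar_{0,k+1}}\psi^{k-2}=1$.

For $m=2$, put $p_1=0$ and $p_2=\infty$, so that $t\in(\CC^\star)^k/\CC^\star$ and
\[
f(p_1)/f(p_2)=\chi(t)\coloneqq\prod_jt_j^{u_j}.
\]
By \cite{Kap}, the system $|\psi_1|$ is spanned by the $t_j^{-1}$ and $|\psi_2|$ by the $t_j$. Let $a_1+a_2=k-n-1$. Then $R_\su(a_1,a_2)$ is the degree of $\chi$ on the variety $V$ cut out by $a_1$ general linear forms in the $t_j^{-1}$ and $a_2$ general linear forms in the $t_j$.

The tropicalisation of $V$ consists of the points of $\RR^k/\RR1_{[k]}$ whose largest coordinate occurs at least $a_1+1$ times and whose smallest occurs at least $a_2+1$ times. Its maximal cones have weight $1$. They are the cones over the cubes $1_S+[0,1]^{I}$, where $[k]=S\sqcup I\sqcup S'$ with $|S|=a_1+1$ and $|S'|=a_2+1$. Theorem \ref{thm:ST} gives
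\begin{equation}\label{eq:facets}
\mathsf R_\su(z_1,z_2)=\sum_{\substack{[k]=S\sqcup I\sqcup S',\ |I|=n-1\\ \RR_{>0}\eta\,\cap\,\Pi(S,I)\neq\emptyset}}\frac{|\det(u(S),(u_j)_{j\in I})|}{z_1^{|S|}z_2^{|S'|}} .
\end{equation}

Let $W$ be the sum in the statement of the theorem. It is a weighted count of the $n$-dimensional parallelepipeds that contain $\varepsilon\eta$. As these are bounded, $W$ is the weighted number of times the ray $[\varepsilon,\infty)\eta$ leaves one of them, minus the weighted number of times it enters one. Since $\eta$ is general, each crossing is transverse and occurs in one of the facets $\Pi(S,I)$ listed in \eqref{eq:facets}.

Fix such a facet. Let $\omega=\pm\det(\,\cdot\,,(u_j)_{j\in I})$, with the sign chosen so that $\omega(\eta)>0$. Then $\omega(u(S))=-\omega(u(S'))>0$. The facet bounds two kinds of parallelepipeds:
\begin{itemize}
\item $\Pi(S\setminus\{j\},I\cup\{j\})$ for $j\in S$, which the ray leaves if $\omega(u_j)>0$ and enters if $\omega(u_j)<0$;
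\item $\Pi(S,I\cup\{j\})$ for $j\in S'$, which the ray leaves if $\omega(u_j)<0$ and enters if $\omega(u_j)>0$.
\end{itemize}
In both cases the determinant has absolute value $|\omega(u_j)|$. So the facet contributes
\[
\frac{z_1\sum_{j\in S}\omega(u_j)-z_2\sum_{j\in S'}\omega(u_j)}{z_1^{|S|}z_2^{|S'|}}=(z_1+z_2)\frac{\omega(u(S))}{z_1^{|S|}z_2^{|S'|}}
\]
to $W$. Summing over the facets gives $W=(z_1+z_2)\mathsf R_\su(z_1,z_2)$. \qed

\section{The local side: proof of Theorems \ref{thm:loc} and \ref{thm:two}}\label{sec:proofloc}

\subsection{The Poincar\'e pairing}

For $(I,b)$ as in Theorem \ref{thm:CCIT}, the $Q^0$ term of $\cI_{I,b}$ is
\[
\phi_{I,b}=\prod_{j:\,b_j=1}D_j\prod_{j:\,\bar b_j=1}(\lambda_j-D_j)\ \one_{\langle b\rangle}.
\]
This is the class, in the sector $\langle b\rangle$, of the substack
\[
Y_{I,b}=\{x_j=0\text{ if }b_j>0,\quad y_j=0\text{ if }\bar b_j>0\}.
\]

\begin{lem}\label{lem:dual}
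The classes $\phi_{I,b}$, for $I$ a basis and $b\in\Bx(I)$, form a basis of the localised equivariant Chen--Ruan cohomology of $Y$. The dual basis is given by the classes $|v_I|\,\lambda_{[l]\setminus I}\,\phi_{I,\bar b}$.
\end{lem}

\begin{proof}
By \eqref{eq:ss}, the fixed points of the dense torus of $Y$ correspond to the bases $I$, and their stabilisers have order $|v_I|$. So the cohomology has rank $\sum_I|v_I|$. It remains to compute $\kappa=(\phi_{I,b},\phi_{I',\bar b'})$ for $b\in\Bx(I)$ and $b'\in\Bx(I')$. This vanishes unless $\langle b\rangle=\langle b'\rangle$, and it is homogeneous of degree $n-l$.

We claim that the locus
\[
Y_{I,b}\cap Y_{I',\bar b'}\cap\{x_jy_j=0\text{ for }j\notin I\cup I'\}
\]
is proper. All the $x_jy_j$ vanish on it. A non-constant invariant monomial divisible by none of them has the form $\prod_jx_j^{\max(c_j,0)}y_j^{\max(-c_j,0)}$, where $c_j=\langle\mu,v_j\rangle$ and $0\neq\mu\in M$. If it is non-zero somewhere on $Y_{I,b}$, then $c_j\xi_j^I\leq0$ for all $j\in I$, so $\langle\mu,\xi\rangle<0$. If it is non-zero somewhere on $Y_{I',\bar b'}$, then likewise $\langle\mu,\xi\rangle>0$. So all non-constant invariant monomials vanish on the locus, which proves the claim.

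The function $x_jy_j$ has weight $\lambda_j$. Hence $\lambda_{[l]\setminus(I\cup I')}\kappa$ is the integral of a class with proper support, so it is a polynomial. Its degree is $n-|I\cup I'|$, so $\kappa=0$ if $I\neq I'$. If $I=I'$, then $\langle b\rangle=\langle b'\rangle$ forces $b=b'$. In that case the two substacks meet transversely inside their sector, along $\{x_j=y_j=0\text{ for }j\in I\}$. This is an affine space with coordinates $x_jy_j$ for $j\notin I$, and with stabiliser of order $|v_I|$. Thus $\kappa=1/(|v_I|\lambda_{[l]\setminus I})$.
\end{proof}

\subsection{One pointed descendents}

\begin{lem}\label{lem:S}
We have $\bS(z)1=\cI(z)$ and $\bS(z)\phi_{I,b}=\cI_{I,b}(z)$.
\end{lem}

\begin{proof}
The degree of $\Gamma(D,e)$ in $z$ is $-e-1$ if $e$ is a negative integer, and $-\lceil e\rceil$ otherwise. So $\Gamma(D,e)\Gamma(D',e')$ has degree $0$ if $e+e'=-1$, and degree $-1$ if $e=-e'\neq0$. The coefficient of $Q^\gamma$ in $\cI_{I,b}$ therefore has degree at most $-|\supp\gamma\setminus I|$.

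For $\gamma\neq0$, the set $\supp\gamma$ is dependent. It has at least two elements and is not contained in $I$. Hence
\[
\cI=1+O(z^{-2}),\qquad\cI_{I,b}=\phi_{I,b}+O(z^{-1}).
\]
By Theorem \ref{thm:CCIT}, $z\cI$ is the $J$-function at the origin, that is, $\cI=\bS(z)1$. Moreover $\cI_{I,b}(-z)$ is tangent to the cone at this point. This means that $\bS(z)^{-1}\cI_{I,b}(z)$ contains no negative powers of $z$. As it equals $\phi_{I,b}+O(z^{-1})$, it is $\phi_{I,b}$.
\end{proof}

Pairing with $\pt$ amounts to taking the untwisted component, setting all $D_j=0$, and dividing by $\lambda_{[l]}$. Only the terms with $e\coloneqq\gamma-b\in\NN^l$ survive, and we obtain
\begin{equation}\label{eq:onept}
\lambda_{[l]}\,(\pt,\bS(z)\phi_{I,b})=\lambda_I\sum_{\substack{e\in\NN^l\\e+b\in\Lambda}}Q^{e+b}\prod_{j=1}^l\binom{\lambda_j/z-(1_I)_j}{e_j}.
\end{equation}
For $I=\emptyset$, the string equation turns this into the first formula of Theorem \ref{thm:loc}.

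\subsection{Two pointed descendents}

Take $\phi=\phi'=\pt$ in \eqref{eq:V}, and use the dual bases of Lemma \ref{lem:dual}. Applying \eqref{eq:onept} to $(I,b)$ and to $(I,\bar b)$ gives the second formula. This completes the proof of Theorem \ref{thm:loc}. \qed

\begin{proof}[Proof of Theorem \ref{thm:two}]
We use the identity
\begin{equation}\label{eq:exp}
\exp\Big(\frac\lambda z\sum_{c\geq1}\frac{(-1)^{c-1}}c\,\tau^c\Big)=\sum_{s\geq0}\binom{\lambda/z}s\tau^s .
\end{equation}
For $m=1$, the claim follows at once from \eqref{eq:exp} and Theorems \ref{thm:log} and \ref{thm:loc}.

For $m=2$, insert Theorem \ref{thm:log}, with $\eta=-\xi$, into the generating function of the right side of \eqref{eq:equivariant}, and multiply by $z_1+z_2$. In each term, the $n$ vectors spanning the parallelepiped are $c_jv_j$, where $j$ runs over a basis $I\subset[l]$. Together with the determinant they contribute $|v_I|\prod_{j\in I}(-1)^{c_j-1}\lambda_j$. Suppose that the other multiples of $v_j$ add up to $s_jv_j$ in $S$ and to $s'_jv_j$ in $S'$. By \eqref{eq:exp}, all such choices together contribute $\binom{\lambda_j/z_1}{s_j}\binom{\lambda_j/z_2}{s'_j}$.

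The point $-\varepsilon\xi$ lies in the parallelepiped if and only if $s+i+b\in\Lambda$ for some $b\in\Bx(I)$ and some integer vector $i$ supported on $I$ with $0\leq i_j\leq c_j-1$. The pair $(b,i)$ is then unique. Put $i'_j=c_j-1-i_j$ for $j\in I$, and $e=s+i$, $e'=s'+i'$. For $j\in I$ we have
\[
\sum_{s_j+i_j=e_j}(-1)^{i_j}\binom{\lambda_j/z_1}{s_j}=\binom{\lambda_j/z_1-1}{e_j},
\]
and similarly for $e'_j$. We obtain exactly the sum in Theorem \ref{thm:loc}, which proves \eqref{eq:equivariant}.

If $\sd$ is positive, divide \eqref{eq:equivariant} by $\lambda_{[l]}$ and set all $\lambda_j=0$. Only the term with all $k_j=1$ remains, and this is \eqref{eq:principle}. The case $m=0$ occurs only for $\PP^1$, where it is part of Theorem \ref{thm:cycle}.
\end{proof}

\section{Virtual classes: proof of Theorems \ref{thm:cycle} and \ref{thm:surface}}\label{sec:proofcycle}

\subsection{The nef case}

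We do not use a product decomposition of $X$, so the argument also covers nef pairs such as the diagonal quotient $(\PP^1\times\PP^1)/\mu_2$.

\begin{lem}\label{lem:nef}
All $D_j$ are nef if and only if every basis is a cone. In that case, distinct circuits are disjoint.
\end{lem}

\begin{proof}
Let $I$ be a basis. The $D_j$ with $j\notin I$ form a basis of $\operatorname{Pic}(X)_\QQ$. If they are nef, their sum is ample. Then the points of $\CC^l$ whose vanishing coordinates are those in $I$ are semistable, so $I$ is a cone.

Conversely, suppose every basis is a cone. Cones with disjoint sets of rays meet only at $0$. So for $0\neq\gamma\in\Lambda$, the sets $\{j:\gamma_j>0\}$ and $\{j:\gamma_j<0\}$ are not both independent. In particular, the relation supported on a circuit has constant sign. The class of a torus-invariant curve is supported on a circuit and has a positive entry. Hence all $D_j$ are nef. Finally, suppose two distinct circuits contain $j$. Take their relations $\gamma,\gamma'\geq0$ with $\gamma_j=\gamma'_j=1$. The positive and negative supports of $\gamma-\gamma'$ are proper subsets of circuits, so both are independent. This is a contradiction.
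\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
(a)$\Rightarrow$(b). By Proposition \ref{prop:cosection}, it suffices to show that $\dim(Z\setminus Z^\circ)<\delta$. Let $f\in Z$. By Lemma \ref{lem:Y}(1), each $\cL_j$ has non-negative degree on each component.

We claim that $\cL_j$ has positive degree on exactly one component. Otherwise some node $q$ separates the curve into two parts whose classes $\gamma,\gamma'$ both have $j$ in their support. By Lemma \ref{lem:res}(1), each entry of $\rho_q$ is, up to sign, the corresponding entry of $\gamma$ or of $\gamma'$. So $\supp\rho_q$ contains $\supp\gamma\cap\supp\gamma'$. The support of an element of $\Lambda$ is a union of circuits. By Lemma \ref{lem:nef}, both supports contain the unique circuit through $j$. This contradicts Lemma \ref{lem:res}(3).

It follows that $y_j=0$, and that $x_j$ is determined by its restriction to that one component. There it is flat, hence determined up to a scalar. So the fibres of $Z\to\fB$ have dimension at most $l$, and the locus where some $x_j\equiv0$ has fibres of dimension at most $l-1$. Since $\dim\fB+l=\delta$ and the singular curves form a divisor, we get $\dim(Z\setminus Z^\circ)<\delta$.

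(b)$\Rightarrow$(c). Forget the markings $t_j$ and apply the divisor axiom.

(c)$\Rightarrow$(a). Suppose some $D_j$ is not nef. By Lemma \ref{lem:nef}, some basis $I$ is not a cone. Then $\phi_{I,1_I}=\prod_{j\in I}D_j$ restricts to zero on $X$. So for $m=2$ the log class pairs to zero with $\ev_1^*\phi_{I,1_I}\ev_2^*\pt\,\psi_2^{r-1}$. On the other hand, \eqref{eq:onept} gives
\[
\big\langle\phi_{I,1_I},\pt\psi^{r-1}\big\rangle_{0,2,\sd}=\fc_\sd^{-1}\prod_{j\in I}d_j\neq0 .\qedhere
\]
\end{proof}

\subsection{Surfaces}

\begin{lem}\label{lem:psi}
On $Z$, the cotangent line at $p_i$ is pulled back from $\Mbar_{0,m+l}$.
\end{lem}

\begin{proof}
Consider a component whose special points are one node $q$ and possibly some interior markings. By Lemma \ref{lem:res}, its class $\rho_q$ lies in $\Lambda$ and has independent support, so it is zero. By stability the component carries at least two markings. It follows that each of the two parts into which a node divides the curve contains a marking, and that the component through $p_i$ has at least three special points. So stabilising the domain does not contract that component.
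\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Since $D_j\cdot\pt=0$, the divisor equation has no correction terms. So Proposition \ref{prop:cosection} gives
\[
\fc_\sd\,L_\sd(a_1,\dots,a_m)-R_\sd(a_1,\dots,a_m)=\int_\zeta\prod_i\ev_{p_i}^*\pt\,\psi_i^{a_i}.
\]
If $n=1$, then $X=\PP^1$, and $\zeta=0$ by the nef case. Let $n=2$, so that $m\geq1$ and $\delta=m+l-1$. Choose general points $g_i\in T$, and $a_i$ general members of the system $|\psi_i|$ on $\Mbar_{0,m+l}$. By Lemma \ref{lem:psi}, it suffices to show that no $f\in Z\setminus Z^\circ$ lies on these divisors and has $f(p_i)\in F_{g_i}$ for all $i$. Suppose $f$ is such a map.

\emph{Step 1: blocks.} The functions $x_jy_j$ are constant on the curve and vanish at $t_j$, so they are zero. Call a component \emph{inner} if no $x_j$ vanishes identically on it, and \emph{outer} otherwise. Inner components have $y=0$, so they map to $\cX$ and meet $T$. They carry all the $p_i$. An inner, respectively outer, \emph{block} is a connected component of the union of the inner, respectively outer, components.

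By Lemma \ref{lem:res}(2), $\rho_q\geq0$ at the special points of inner components. Hence a node between two inner components has $\rho_q=0$ and maps to $T$. At a node between an inner and an outer component, $\rho_q\neq0$.

\emph{Step 2: outer blocks.} Let $B$ be an outer block. Suppose it contains $k_B$ of the markings $t_j$ and is attached to the rest of the curve at $\nu_B\geq1$ nodes. Its class is
\[
\gamma_B=\sum_{t_j\in B}d_j1_{\{j\}}-\sum_q\rho_q,
\]
where $q$ runs over the inner branches of these nodes. We have $\theta\cdot\gamma_B\geq0$, with equality only if $B$ is contracted. If $k_B=0$, then \eqref{eq:area} with $\mu$ in the interior of $P$ gives $\theta\cdot\gamma_B<0$. So $k_B\geq1$.

Suppose $k_B=1$ and $t_j\in B$. Take $\mu$ in the interior of the edge $P\cap\{h_j=0\}$. Then \eqref{eq:area} shows that every $\rho_q$ is supported on $\{j\}$ and that $\theta\cdot\gamma_B=0$. So $B$ is contracted to a point of the open $T$-orbit of $D_j$, and $\nu_B\geq2$ by stability.

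\emph{Step 3: inner blocks.} Fix the dual graph and the vectors $\rho_q$; there are finitely many choices. By Lemma \ref{lem:res}(2), the map on an inner block $A$ is determined by the pointed curve $A$, up to translation by $T$. Let $s_A$ be the number of markings and attaching nodes of $A$, and let $\nu$ be the total number of nodes inside inner blocks. The collection of all inner blocks then moves in a family of dimension at most $\sum_A(s_A-3+2)-\nu$.

We have $\sum_As_A=m+l+\sum_B(\nu_B-k_B)$. The blocks are the vertices of a tree with $\sum_B\nu_B$ edges, so the number of inner blocks is $1+\sum_B(\nu_B-1)$. The bound thus equals
\[
\delta-\sum_B(k_B-1)-\nu .
\]
If some $k_B=1$, then two distinct inner blocks pass through the same point of a one-dimensional $T$-orbit. The blocks can be translated independently, so this condition lowers the dimension by one. Since $f\notin Z^\circ$, there is an outer block or $\nu>0$. In every case the inner blocks move in a family of dimension less than $\delta$.

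The conditions imposed on $f$ depend only on the inner blocks. Indeed, on a boundary stratum of $\Mbar_{0,m+l}$, the morphism defined by $|\psi_i|$ factors through the moduli of the component containing $p_i$. The conditions are pull-backs of general points of $T$ and of general hyperplanes, and their total codimension is $\sum_i(2+a_i)=\delta$. They cannot be met in a family of dimension less than $\delta$.
\end{proof}

\section{Counterexamples: proof of Theorem \ref{thm:counter}}\label{sec:counter}

Let $n\geq2$ and $m\geq3$, and put $k=n(m-2)$. Choose distinct primitive vectors $w_1,\dots,w_k\in\NN^n$, with entries $w_{sj}$, such that $\sum_sw_s$ has positive entries. Let $v_1,\dots,v_n$ be the standard basis of $\ZZ^n$, and let $v_{n+s}=-w_s$. Let $X$ be given by a projective simplicial fan with exactly these $l=n(m-1)$ rays. The set $J=[n]$ is a cone, since no other basis spans a cone meeting the open positive orthant. We take the positive class with
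\[
d_{n+s}=1\quad(1\leq s\leq k),\qquad d_j=\sum_sw_{sj}\quad(j\in J).
\]
Let $R^{\rm fix}$ and $L^{\rm fix}$ be the log and local invariants of class $\sd$ with $m$ point insertions and one further insertion, the pull-back of the point class of $\Mbar_{0,m}$. Let $H_1,\dots,H_k$ be the point classes of the factors of $(\PP^1)^k$, and put
\[
\mathsf P=\int_{(\PP^1)^k}\prod_{j\in J}\Big(\sum_sw_{sj}H_s\Big)^{m-2}.
\]

\begin{prop}\label{prop:Lfix}
We have $\fc_\sd\,L^{\rm fix}=\mathsf P\prod_jd_j$.
\end{prop}

\begin{proof}
Consider the equations $x_j=g_j\prod_sx_{n+s}^{w_{sj}}$ for $j\in J$. If $x_{n+s}=0$ at a solution, then $x$ vanishes on the support of the positive relation $v_{n+s}+\sum_jw_{sj}v_j=0$. By \eqref{eq:area} and \eqref{eq:ss}, such a point is unstable. So the equations cut out $F_g$, and
\[
\pt=D_1\cdots D_n=\phi_{J,1_J}.
\]

Put $\Theta=\prod_{j\in J}(D_j+z\partial_j)$ and $\Theta_\star=\prod_{j\in J}(D_j\star{}+z\partial_j)$. We have $\Theta\cI=\cI_{J,1_J}$, so $\Theta_\star1=\pt$ by \eqref{eq:S} and Lemma \ref{lem:S}. Setting $z=0$ gives $D_1\star\dots\star D_n=\pt$. Again by \eqref{eq:S},
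\begin{equation}\label{eq:fix}
\big(\Theta_\star^{m-2}\pt,\pt\big)=\big(\Theta^{m-2}\cI_{J,1_J}(z),\,\cI_{J,1_J}(-z)\big).
\end{equation}
The left side is polynomial in $z$ and equals $(\pt^{\star(m-1)},\pt)$ at $z=0$. By the splitting axiom, the coefficient of $Q^\sd$ in the latter is $L^{\rm fix}$.

On the right side, the coefficient of $Q^\sd$ is a sum over $\gamma+\gamma'=\sd$ of integrals over the sectors $\{x_j=y_j=0\text{ if }\gamma_j\notin\ZZ\}$. If $\gamma_j\in\ZZ$, then $\gamma_j$ or $\gamma'_j$ is positive, so the integrand has a factor $\lambda_j-D_j$. Removing one such factor for each such $j$ leaves an integral over a sector of $\cX$. This is proper, so we may set all $\lambda_j=0$. For $e\in\ZZ$ we have
\[
\Gamma(D,e-1)\Gamma(-D,-e)=(-1)^eD,\qquad\Gamma(D,e)\Gamma(-D,-e)=\frac{(-1)^eD}{D+ez}.
\]
So, besides $\prod_{j\in J}(D_j+\gamma_jz)^{m-2}$, the integrand has one factor for each $j$ with $\gamma_j\in\ZZ$, namely
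\[
(-1)^{d_j-1}D_j\quad\text{if }j\in J,\qquad\frac{D_j}{(D_j+\gamma_jz)(D_j-\gamma'_jz)}\quad\text{if }j\notin J .
\]
It is therefore supported at the point $x_1=\dots=x_n=0$ of $\cX$. This point has trivial stabiliser, so twisted sectors do not contribute. At this point, the factor for $j\notin J$ is $1/z$ if $\gamma_j=1$, is $-1/z$ if $\gamma_j=0$, and vanishes otherwise. Putting $S=\{s:\gamma_{n+s}=1\}$, we find
\[
L^{\rm fix}=\prod_{j\in J}(-1)^{d_j-1}\sum_{S\subset[k]}(-1)^{k-|S|}\prod_{j\in J}\Big(\sum_{s\in S}w_{sj}\Big)^{m-2}.
\]
By inclusion--exclusion, the sum is the coefficient of $H_1\cdots H_k$ in $\prod_j(\sum_sw_{sj}H_s)^{m-2}$, which is $\mathsf P$.
\end{proof}

\begin{prop}\label{prop:Rfix}
If all $w_{sj}>0$ and $(n,m)\neq(2,3)$, then $R^{\rm fix}<\mathsf P\prod_jd_j$.
\end{prop}

\begin{proof}
Fix general $p_1,\dots,p_m\in\CC$. By \eqref{eq:interior}, $R^{\rm fix}$ is the degree of
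\[
\Phi_\sd\colon(\PP^1\setminus\{p_1,\dots,p_m\})^l\longrightarrow T^m/T,\qquad t\longmapsto\Big(\prod_j(p_i-t_j)^{d_jv_j}\Big)_{i=1}^m .
\]
This map is defined for arbitrary positive integers $d_j$. It is the restriction of a homomorphism of tori to a product of $l$ lines in $((\CC^\star)^m/\CC^\star)^l$. The maximal cones of the tropicalisation of that product are products of $l$ rays. Their images do not depend on the $d_j$, and their lattice indices are proportional to $\prod_jd_j$. By Theorem \ref{thm:ST},
\[
R^{\rm fix}=\deg\Phi_{(1,\dots,1)}\cdot\prod_jd_j .
\]

A general fibre of $\Phi_{(1,\dots,1)}$ is described as follows. For general constants $c_{ij}$ and each $j\in J$, the vector
\begin{equation}\label{eq:vector}
\Big(c_{ij}\prod_s(p_i-t_{n+s})^{w_{sj}}\Big)_{i=1}^m
\end{equation}
must be proportional to $(p_i-t_j)_i$. Equivalently, it must lie in the plane spanned by $(1,\dots,1)$ and $(p_1,\dots,p_m)$, and then it determines $t_j$. These conditions say that $(t_{n+s})_s\in(\PP^1)^k$ is a zero of a section of the rank $k$ bundle
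\[
\mathcal E=\bigoplus_{j\in J}\cO(w_{1j},\dots,w_{kj})^{\oplus(m-2)},\qquad\int c_k(\mathcal E)=\mathsf P .
\]
The fibre is finite, and it is the part of the zero locus lying in the open set where no $t_{n+s}$ equals any $p_i$.

Since $(n,m)\neq(2,3)$, we have $k\geq m$. So there are further zeros, namely the points at which every $p_i$ occurs among the $t_{n+s}$. The bundle $\mathcal E\otimes\cO(-1,\dots,-1)$ is globally generated. By \cite[Section 12.2]{Ful}, every connected component of the zero locus therefore contributes a positive integer to $\mathsf P$. Hence $\deg\Phi_{(1,\dots,1)}<\mathsf P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For $m=3$ the space $\Mbar_{0,m}$ is a point. So Propositions \ref{prop:Lfix} and \ref{prop:Rfix} give a counterexample in each dimension $n\geq3$.

For $m\geq4$, take $X$ as in Proposition \ref{prop:Rfix}, of any dimension $n\geq2$. Consider $X\times\PP^1$ with the class $(\sd,1)$ and $m$ point insertions. The maps \eqref{eq:interior} of this class are graphs of maps $\PP^1\to X$, and the point conditions in the second factor fix the $p_i$. So the log invariant is $R^{\rm fix}$. The local geometry is $Y\times\Tot(\cO_{\PP^1}(-1)^{\oplus2})$. In degree $1$ and with $m$ point insertions, the Gromov--Witten class of the second factor is the point class of $\Mbar_{0,m}$. By the product formula \cite{Beh,AJT}, the local invariant is $L^{\rm fix}$. As $\fc_{(\sd,1)}=\fc_\sd$, the principle fails in dimension $n+1$.
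\end{proof}

\begin{example}
Let $m=n=3$, and let the $w_s$ be $(2,1,1)$, $(1,2,1)$ and $(1,1,2)$. Then $\sd=(4,4,4,1,1,1)$ and $\mathsf P=16$. The vectors \eqref{eq:vector} cannot have exactly two vanishing entries at a zero of the section. A dimension count rules out exactly one. So the extra zeros are the six orderings of $p_1,p_2,p_3$. They are simple, since the Jacobian there is a general matrix with zero diagonal. Thus
\[
R_\sd(0,0,0)=64\cdot10=640,\qquad\fc_\sd\,L_\sd(0,0,0)=64\cdot16=1024 .
\]
\end{example}

\begin{example}
The failure also occurs for smooth varieties. Let $n=2$ and $m=5$, and let the $w_s$ be $(1,0)$, $(0,1)$, $(1,1)$, $(2,1)$, $(3,1)$ and $(1,2)$. Then $X$ is a smooth surface. As in the previous example, at an extra zero one of the two vectors \eqref{eq:vector} vanishes. The other then has at least four vanishing entries, so it vanishes too. Such zeros form a finite non-empty set. The whole zero scheme is thus finite of length $\mathsf P$, and $\deg\Phi_{(1,\dots,1)}<\mathsf P$. So \eqref{eq:principle} fails for the smooth threefold $X\times\PP^1$ with five point insertions.
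\end{example}

\end{document}
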